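\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\der}{\partial}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\par\noindent{\it Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{Global Phase Space Dynamics of Interacting Ghost Dark Energy: The Case of a Dynamical Trapping Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the global dynamics of Veneziano ghost dark energy with the motion of the trapping horizon retained, $\rho_{gde}=\rho_T+\beta/\tilde r_T^2$, $\rho_T=\alpha(1-\epsilon)/\tilde r_T$, in the presence of cold dark matter, radiation and spatial curvature. Two kinds of interaction are considered. i) For every coupling which grows at most linearly with the dark density, eternally accelerating solutions have measure zero. If energy flows into the dark matter, they fill a surface which separates the orbits reaching $\epsilon=1$ from those ending in a singularity at finite scale factor. Hence the de Sitter and scaling attractors found when $\epsilon$ is neglected cease to be attractors. ii) For $Q=-\xi\dot\rho_T+3b^2H\rho_T$, $\xi\neq1$, an accelerated scaling point attracts all initial data if and only if $\xi>1$. In an explicit range of parameters, an explicit open set of data passes through radiation and matter eras and reaches this point with positive densities. The known negative verdict on the model therefore does not extend to all interactions. We also find the sharp strength which a coupling must have in order to avoid exponential fine tuning.
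\end{abstract}

\maketitle

\section{Introduction}

Ghost dark energy (GDE) attributes the cosmic acceleration to a residual vacuum energy of the Veneziano ghost of QCD \cite{urban,ohta}. Its simplest versions are $\rho_{gde}=\alpha H$ \cite{cai}, with $\alpha\sim\Lambda_{QCD}^3$, and $\rho_{gde}=\alpha H+\beta H^2$ \cite{cai2}. The factor $H$ in the linear term stands for a horizon temperature. If one uses the temperature of the trapping horizon, whose radius is $\tilde r_T=(H^2+k/a^2)^{-1/2}$, this term becomes \cite{shen,feng}
\be \rho_T=\frac{\alpha(1-\epsilon)}{\tilde r_T},\qquad \epsilon\equiv\frac{\dot{\tilde r}_T}{2H\tilde r_T}.\label{rhoT}\ee
The correction is not small: $\epsilon=3/4$ in a matter era and $\epsilon=1$ in a radiation era.

Garc\'{\i}a-Salcedo, Gonzalez and Quiros \cite{source} found the critical points of the flat models with $\epsilon$ neglected, and their linear stability, for three couplings $Q=H\delta$ to cold dark matter (CDM): $\delta=\delta_0$, $\delta=3b^2\rho_m$ and $\delta=3b^2(\rho_m+\rho_{gde})$. Depending on the coupling they obtained radiation and matter points, and de Sitter or accelerated scaling attractors. They left the model (\ref{rhoT}), which they regard as more realistic, for later work. Nonlinear couplings have since been studied by the same method, again without $\epsilon$ \cite{golchin,mithi}.

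The closest results on the full model concern $\beta=0$ and no radiation. Feng, Li and Xi \cite{feng} treated couplings linear in $\rho_m$ and $\rho_{gde}$ by linearization, nullclines and numerical integration. In their classification the de Sitter point is a saddle or a source whenever it is physical, although in one parameter domain they infer eternal acceleration for an open set of data. Garc\'{\i}a-Salcedo, Gonzalez, Quiros and Thompson-Montero \cite{sequel} studied the uncoupled flat model. They found a de Sitter saddle, a very unstable matter state and no matter-dominated critical point, and concluded that QCD ghost dark energy cannot account for the accepted cosmic history. These works leave open whether some interaction can give the full model the attractive features found in \cite{source}.

In this paper we answer that question, with radiation, curvature and the $\beta$ term included. Our results concern whole orbits and not only the neighborhoods of critical points.

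\begin{enumerate}
\item No coupling which grows at most linearly with the dark density gives an accelerating attractor (Theorem \ref{t2}). This class contains the couplings of \cite{source,feng} and all regular scale-free functions of $\rho_m$ and $\rho_{gde}$. For $Q\geq0$ we find the fate of every orbit with $\rho_m>0$ (Theorem \ref{t3}). The attractors of \cite{source} survive only inside a surface of codimension one.

\item For an arbitrary coupling, exponential fine tuning is unavoidable unless $\der\delta/\der\rho_{gde}-\der\delta/\der\rho_m$ can become as large as $4(3-\beta)/\alpha\tilde r_T$, to leading order (Theorem \ref{t4}). The factor $4$ is sharp.

\item A linear derivative coupling crosses this threshold. It gives a global accelerated scaling attractor (Theorem \ref{t5}). In an explicit range of parameters it also gives an open set of histories with positive densities and standard radiation and matter eras (Theorems \ref{t6} and \ref{t7}).
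\end{enumerate}

Derivative couplings are known from other dark energy models \cite{chimento,wei,shahalam}, and they produce scaling attractors for quintessence \cite{shahalam}. What is new here is their effect on the instability caused by $\epsilon$.

Section \ref{s2} contains the field equations and a solvable example. The tools we need are collected in section \ref{s3}. Results 1 and 2 are proved in section \ref{s4}, and result 3, together with the sharpness of result 2, in section \ref{s5}. Sections \ref{s6} and \ref{s7} contain the discussion and the conclusions. We set $8\pi G$ and the speed of light equal to one.

\section{Field Equations and a Solvable Example}\label{s2}

Consider an expanding Friedmann-Robertson-Walker universe and put $u\equiv1/\tilde r_T$. A prime denotes the derivative with respect to $\tau=\ln a$, so that $\epsilon=-u'/2u$. We take $\rho_{gde}=\rho_T+\beta u^2$, with $\alpha>0$ and $0\leq\beta<3$. The field equations are
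\bea &&3u^2=\rho_{gde}+\rho_m+\rho_r,\nonumber\\
&&\rho_m'+3\rho_m=\delta,\qquad\rho_r'+4\rho_r=0,\eea
where $Q=H\delta$. The continuity equation of the GDE only fixes its pressure. Since $\ddot a/a=(1-2\epsilon)u^2$, the expansion accelerates when $\epsilon<1/2$.

We introduce the dimensionless variables
\be h\equiv\frac{3-\beta}{\alpha}\,u,\quad(\theta,m,r)\equiv\frac{3-\beta}{\alpha^2}\,(\rho_T,\rho_m,\rho_r),\ee
and from now on measure $\delta$ in the same unit as the densities. Then $\theta=(1-\epsilon)h$, the Friedmann constraint reads $h^2=\theta+m+r$, and
\bea &&h'=2(\theta-h)=2(h^2-h-m-r),\label{h}\\
&&m'=-3m+\delta,\qquad r'=-4r.\label{m}\eea
It follows that
\be \theta'=4(h-1)\theta-m-\delta.\label{theta}\ee
As in \cite{feng}, the curvature drops out. All statements about orbits thus apply to flat and open universes, and to closed ones as long as $H^2=u^2-k/a^2$ stays positive. The physical phase space is
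$$\Psi=\{(\theta,m,r)|\;\theta,m,r\geq0,\;\theta+m>0\}.$$
The restriction $\theta\geq0$, i.e., $\epsilon\leq1$, is the one under which (\ref{rhoT}) was proposed \cite{feng,sequel}. With $x\equiv\theta/h^2$ and $y\equiv r/h^2$, the fractions of the total density are
\be \Omega_{gde}=\frac\beta3+\Big(1-\frac\beta3\Big)x,\quad\Omega_r=\Big(1-\frac\beta3\Big)y.\label{omegas}\ee

The critical points in $\Psi$ are the solutions of
\be r=0,\quad\theta=h=h_+(m),\quad\delta=3m,\label{ds}\ee
where $h_+(m)\equiv\frac12+\sqrt{\frac14+m}$. We call them de Sitter points. Those with $m>0$ are accelerated CDM/GDE-scaling solutions.

\subsection{Sublinear couplings}

Let $\lambda\equiv\beta/(3-\beta)$. The total dark density, and the share of the GDE in it, are
$$\varrho\equiv(1+\lambda)h^2-r,\qquad s\equiv\frac{\theta+\lambda h^2}{\varrho}=1-\frac m\varrho.$$
We write $\delta=\varrho f(\varrho,s,r)$ and assume $f$ locally Lipschitz for $\varrho>0$, $0\leq s\leq1$, $r\geq0$. We call the coupling {\it sublinear} if $f$ is non-increasing in $\varrho$.

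The three couplings of \cite{source} are sublinear, with $f=\delta_0/\varrho$ ($\delta_0>0$), $f=3b^2(1-s)$ and $f=3b^2$. So is every scale-free coupling $f=f(s)$, of either sign. This includes the linear couplings of \cite{feng} and the products $\rho_m^p\rho_{gde}^l(\rho_m+\rho_{gde})^{1-p-l}$ with integers $p,l\geq0$.

\subsection{$\delta=3b^2\rho_m$ without radiation}\label{bessel}

Take $0\leq b^2<1$ and $n\equiv3(1-b^2)$, so that $m=m_0e^{-n\tau}$ with $m_0>0$. The model of \cite{sequel} is the case $b=\beta=0$. Equation (\ref{h}) is a Riccati equation, and $h=\frac12-\psi'/2\psi$ turns it into $\psi''=(1+4m)\psi$. In the variable $\zeta=4\sqrt m/n$ this is the modified Bessel equation of order $\nu=2/n$. Hence
\be h=\sqrt m\;\frac{I_{\nu-1}(\zeta)-c_0K_{\nu-1}(\zeta)}{I_\nu(\zeta)+c_0K_\nu(\zeta)},\label{exact}\ee
where $c_0$ is a constant. The remaining solution, $\psi=K_\nu$, has $h<0$.

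Into the past $\zeta\to\infty$, and $K_\nu/I_\nu\simeq\pi e^{-2\zeta}$. The fraction in (\ref{exact}) then equals $1+(2\nu-1)/2\zeta+O(\zeta^{-2})$ for every $c_0$, so that $x\to0$ and $\epsilon\to n/4$. Every solution therefore emerges from a matter era which lasts for infinitely many e-folds.

The future, on the contrary, depends on $c_0$. For $c_0=0$ we have $h\to1$ as $\zeta\to0$, which is the de Sitter point. For $c_0<0$ the denominator vanishes at a finite scale factor. For $c_0>0$ the orbit reaches $\theta=0$, by Theorem \ref{t3} below. Thus the uncoupled model does have a matter era. Its defect is that data given in that era must be tuned to an accuracy of order $e^{-2\zeta}$.

\section{Tools for a global phase space analysis}\label{s3}

The example shows that the critical points alone do not tell us which histories occur. We shall use the following elementary facts, in which $r=r_0e^{-4\tau}$.

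\begin{enumerate}

\item[T1.] {\it Let $m(\tau)$ solve $m'=F(m,r)$ for all $\tau\geq0$, with $F$ continuous up to $r=0$. If $m$ has no limit, finite or infinite, then $F(\cdot,0)$ vanishes between $\liminf m$ and $\limsup m$. If $F$ is locally Lipschitz, $m$ has a limit.}

Indeed, a level at which $F(\cdot,0)\neq0$ can be crossed in only one direction at late times. In the Lipschitz case, $|m'|\leq Lr$ on a compact interval of zeros of $F(\cdot,0)$. Since $r$ is integrable, such an interval can be crossed only finitely many times.

\item[T2.] {\it If $h\geq1$ solves (\ref{h}) for all $\tau\geq0$, and $m\to m_\infty\in[0,\infty)$, then $h\to h_+(m_\infty)$.}

Fix $\eta>0$. There is a $C>0$ such that, at late times, $h'\geq Ch^2$ if $h\geq h_+(m_\infty)+\eta$, and $h'\leq-C$ if $1\leq h\leq h_+(m_\infty)-\eta$. The first case leads to a blow-up and the second to $h<1$, so neither occurs.

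\item[T3.] {\it Let $v_i'=G_i(\tau,v_1,v_2)$, $i=1,2$, be locally Lipschitz on a product of intervals, with $G_1$ non-decreasing in $v_2$ and $G_2$ non-decreasing in $v_1$. If two solutions obey $\bar v_i\geq v_i$ initially, they do so at all later times.}

This is the Kamke-M\"uller principle for cooperative systems \cite{smith}. Put $Z=\sum_i\max(v_i-\bar v_i,0)$. Where $v_1>\bar v_1$ we have
$$(v_1-\bar v_1)'\leq G_1(\tau,v_1,\max(v_2,\bar v_2))-G_1(\tau,\bar v_1,\bar v_2),$$
which is at most $LZ$ on a compact time interval. The same holds for the second component. Hence $Z'\leq2LZ$ almost everywhere, and $Z\equiv0$.

\item[T4.] {\it If a function has a finite limit as $\tau\to\infty$, and its derivative is uniformly continuous, then the derivative tends to zero.} This is Barbalat's lemma.

\end{enumerate}

\section{Phase Space Dynamics of Interacting Ghost Dark Energy}\label{s4}

We shall sometimes need to exclude a runaway production of CDM. A sufficient condition is
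\be f(\bar\varrho,\beta/3,0)<3-\beta\quad\text{for some }\bar\varrho>0.\label{weak}\ee
For a sublinear coupling, (\ref{weak}) forbids orbits with $m\to\infty$ and $x\to0$ as $\tau\to\infty$. Along such an orbit $\varrho\to\infty$ and $s\to\beta/3$. At late times we would then have
$$\frac{m'}{m}=-3+\frac{f(\varrho,s,r)}{1-s}\leq-3+\frac{f(\bar\varrho,s,r)}{1-s}<0,$$
which is a contradiction.

In the following ranges the couplings of \cite{source} obey (\ref{weak}), and (\ref{ds}) has exactly one solution:
\begin{enumerate}
\item[(a)] $\delta=\delta_0>0$, with $m=\delta_0/3$;
\item[(b)] $\delta=3b^2\rho_m$, $b^2<1$, with $\Omega_{gde}=1$;
\item[(c)] $\delta=3b^2(\rho_m+\rho_{gde})$, $b^2<1-\beta/3$, with $\Omega_{gde}=1-b^2$.
\end{enumerate}

\subsection{The model with $\epsilon$ neglected}

For comparison we first give a global form of the late-time results of \cite{source}. If $\epsilon$ is dropped from (\ref{rhoT}), then $\theta=h$ and (\ref{h}) is replaced by the constraint $h=h_+(m+r)$. The de Sitter points are still given by (\ref{ds}).

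\begin{theorem}\label{t1}
Let $\epsilon$ be neglected. For any coupling, an orbit which keeps $m\geq0$ either has $m\to\infty$ or converges to a de Sitter point. If the coupling is sublinear, non-negative and obeys (\ref{weak}), every orbit with $m_0>0$ converges to a de Sitter point.
\end{theorem}

\begin{proof}
The constraint turns (\ref{m}) into $m'=F(m,r)$ with $F$ locally Lipschitz. An orbit with a finite lifetime has $m\to\infty$. Otherwise $m$ has a limit by T1, and a finite limit is a zero of $F(\cdot,0)$.

Under the additional assumptions $m\geq m_0e^{-3\tau}$. Also $\varrho\geq1$, so $f$ is bounded and $m'\leq C(1+m)$. The orbit therefore exists for all $\tau\geq0$. Since $x=1/h$, condition (\ref{weak}) excludes $m\to\infty$.
\end{proof}

In cases (a)--(c) the de Sitter point is thus a global attractor of the simplified model.

\subsection{The full model: $\delta$ of either sign}

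We now restore $\epsilon$. We call an orbit {\it eternally accelerating} if it stays in $\Psi$ for all $\tau\geq0$ and has $\ddot a>0$ at all late times. Since $(\ln a^2h)'=2(1-\epsilon)$, such an orbit has $a^2h\to\infty$.

\begin{theorem}\label{t2}
Let the coupling be sublinear. For given $(m_0,r_0)$ there is at most one $\theta_0$ whose orbit stays in $\Psi$ for all $\tau\geq0$ and has $a^2h\to\infty$. In particular, the eternally accelerating data have Lebesgue measure zero in $\Psi$.
\end{theorem}

\begin{proof}
Regard $r(\tau)$ as given and use $(\varrho,s)$ as variables. From (\ref{h}) and (\ref{m}),
\be \varrho'=4\varrho(h\chi-1),\quad s'=(1-s)(4h\chi-1)-f,\label{coop}\ee
where $h=\sqrt{(\varrho+r)/(1+\lambda)}$ and
$$\chi\equiv\frac{(1+\lambda)\theta}{\varrho}=(1+\lambda)s-\lambda\Big(1+\frac r\varrho\Big).$$
In $\Psi$ we have $\chi\geq0$, so we may replace $\chi$ by $\max(\chi,0)$ in (\ref{coop}). After this replacement $h\chi$ is non-decreasing in both $\varrho$ and $s$ on the whole strip $\varrho>0$, $0\leq s\leq1$. Since $f$ is non-increasing in $\varrho$, T3 applies.

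Take two orbits which stay in $\Psi$, with the same $(m_0,r_0)$ and with $\bar\theta_0>\theta_0$. Initially $\bar h>h$, $\bar\varrho>\varrho$ and $\bar s\geq s$. By T3, $\bar\varrho\geq\varrho$ and $\bar s\geq s$ at all later times. The function $x=(1+\lambda)s\varrho/(\varrho+r)-\lambda$ is non-decreasing in both variables, so $\bar x\geq x$.

Now (\ref{h}) can be written as
\be \left(\frac{1}{a^2h}\right)'=-\frac{2x}{a^2}.\ee
Hence $1/(a^2h)-1/(a^2\bar h)$ is non-decreasing, and it is initially positive. It follows that $a^2h$ is bounded along the lower orbit, which proves the first claim. The eternally accelerating data form a Borel set which meets each line of constant $(m_0,r_0)$ at most once. By Fubini's theorem it has measure zero.
\end{proof}

This excludes accelerating attractors of every kind, whether points, cycles or more complicated sets, for orbits which remain physical. Uncoupled baryons do not change the conclusion. If their density is $m_b(\tau)$, one replaces $r$ by $r+m_b$ in $\varrho$, $h$, $\chi$ and $x$, and $4h\chi$ by $4h\chi-m_b/\varrho$ in (\ref{coop}). All the monotonicity properties persist.

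\subsection{The full model: $\delta\geq0$}

When energy flows from the GDE into the CDM we can classify the orbits completely.

\begin{theorem}\label{t3}
Let the coupling be sublinear and non-negative. There is a continuous function $\Theta(m_0,r_0)>0$, defined for $m_0>0$, $r_0\geq0$, with the following properties.
\begin{enumerate}
\item If $\theta_0<\Theta$, the orbit leaves $\Psi$ through $\epsilon=1$ at a finite scale factor.
\item If $\theta_0>\Theta$, the orbit ends at a finite scale factor and a finite time $t_s$, with $\Omega_{gde}\to1$ and $H\sim{\rm const}\,(t_s-t)^{-1/2}$.
\item If $\theta_0=\Theta$, the orbit stays in $\Psi$ for all $\tau\geq0$. If, in addition, (\ref{weak}) holds and the values of $m$ which solve (\ref{ds}) contain no interval, the orbit converges to a de Sitter point.
\end{enumerate}
\end{theorem}

\begin{proof}
Throughout, $m\geq m_0e^{-3\tau}>0$. Let $\cal A$ be the set of data whose orbits reach $\theta=0$. Let $\cal B$ be the set of those which keep $\theta>0$ but exist only up to a finite $\tau_s$. The remaining data form a set $\cal S$.

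{\it i) $\cal A$ is open.} By (\ref{theta}), $\theta'=-m-\delta<0$ at $\theta=0$. Extend $f$ so that it is constant in $s$ outside $[0,1]$. An orbit in $\cal A$ then continues to $\theta<0$, and so do the nearby orbits. Data with $\theta_0=0$ belong to $\cal A$.

{\it ii) A blow-up region.} From (\ref{h}) and (\ref{theta}),
\be h'=2h(hx-1),\quad x'=4hx(1-x)-\frac{m+\delta}{h^2}.\ee
If $h^2\geq1+r_0$ then $\varrho\geq1$, and sublinearity gives $(m+\delta)/h^2\leq C$, where $C$ is locally uniform in $r_0$. Fix $\eta\in(0,1)$ and choose $h_\eta$ larger than $\sqrt{1+r_0}$, $2/\eta$ and $C/[\eta(1-\eta)]$. In the region
$$U_\eta=\{x>\eta,\;h>h_\eta\}$$
we have $h'\geq\eta h^2$, and $x'>0$ on its edge $x=\eta$. An orbit which enters $U_\eta$ therefore stays there and blows up. In particular, for given $(m_0,r_0)$, all large $\theta_0$ belong to $\cal B$.

{\it iii) $\cal B$ is open.} An orbit in $\cal B$ must be unbounded. Since $a^2h$ is non-decreasing, $h\to\infty$, and $h(\sigma)\leq e^{2\tau_s}h(\tau)$ for $\sigma\leq\tau$. Integrating (\ref{h}) we get
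$$\int_0^\tau\theta\,d\sigma=\frac{h(\tau)-h(0)}2+\int_0^\tau h\,d\sigma\leq C_1h(\tau).$$
Because $\varrho\geq m$ is bounded away from zero, $f$ is bounded and $m'\leq C_2(\theta+m+r)$. Gronwall's inequality gives $m\leq C_3h$, so $x\to1$. The orbit thus enters $U_{1/2}$, and so do the nearby orbits.

Moreover $(1/h)'=2/h-2x\to-2$, so that $h\sim1/[2(\tau_s-\tau)]$. Integrating $dt=d\tau/H$, with $H/u\to1$, gives the behavior stated in item 2.

{\it iv) $h\geq1$ on $\cal S$.} If $h<1$ at some time, then $h'\leq2h(h-1)$ makes $h$ decay exponentially. The factor $I=\exp\int_0^\tau4(1-h)d\sigma$ then exceeds $C_4e^{4\tau}$ for some $C_4>0$. By (\ref{theta}),
$$(I\theta)'=-I(m+\delta)\leq-C_4m_0e^{\tau},$$
so $\theta$ reaches zero. This is impossible on $\cal S$.

{\it v) The threshold.} Fix $(m_0,r_0)$. The half-line $\theta_0\geq0$ is connected and meets both of the disjoint open sets $\cal A$ and $\cal B$, so it meets $\cal S$. By iv) and Theorem \ref{t2} it does so at a single point $\Theta$. Again by connectedness, $[0,\Theta)$ lies in $\cal A$ and $(\Theta,\infty)$ lies in $\cal B$. Since both sets are open in all three variables, $\Theta$ is continuous.

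{\it vi) Convergence.} An orbit in $\cal S$ has $\theta=\Theta(m,r)$ at all times, so $m'=F(m,r)$ with $F$ continuous. Suppose that $m$ has no limit. By T1, $F(\cdot,0)$ vanishes on an open interval. The orbits in $\cal S$ with $r_0=0$ and $m_0$ in this interval have constant $m$. By T2 each of them tends to a de Sitter point with that value of $m$, contrary to the hypothesis. Hence $m$ has a limit.

If the limit is infinite, then $h\to\infty$, and $x\to0$ because the orbit avoids every $U_\eta$. This is excluded by (\ref{weak}). If the limit is finite, T2 shows that the whole orbit converges, and its limit must solve (\ref{ds}).
\end{proof}

The numbers $(m_0,r_0)$ are precisely the initial data of the simplified model. In cases (a)--(c), each of its orbits thus has exactly one counterpart in the full model with the same data and the same end point. Any other value of the initial expansion rate leads to item 1 or item 2.

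\subsection{Arbitrary $\delta$: the amount of fine tuning}

One might give up eternal acceleration and ask only that the orbit survive until today. The next result shows that this is hardly less demanding. It does not assume sublinearity. For a continuously differentiable $\delta(\theta,m,r)$ define
\be \Gamma\equiv\frac{\der\delta}{\der\theta}-\frac{\der\delta}{\der m}.\ee
This is the response of the coupling when CDM is traded for GDE at fixed total density.

\begin{theorem}\label{t4}
Suppose that $\Gamma\leq4\gamma h+C$ in $\Psi$, with constants $\gamma<1$ and $C$. Fix $r_0$. Consider the data with $h(0)\geq h_1$ whose orbits stay in $\Psi$ up to $\tau_2$ and have $h(\tau_2)\leq h_2$. Their area in the $(h,m)$-plane is at most
\be \frac{h_2^3}{3}\exp\left[(5+C)\tau_2-2(1-\gamma)(h_1-h_2)\right].\label{area}\ee
\end{theorem}

\begin{proof}
The divergence of the vector field (\ref{h}), (\ref{m}) in the $(h,m)$-plane is
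$$4h-5-\Gamma\geq4(1-\gamma)h-5-C.$$
In $\Psi$ we have $h'\geq-2h$, so $\int_0^{\tau_2}h\,d\tau\geq(h_1-h_2)/2$. By Liouville's formula, the Jacobian of the flow map on these data is at least the inverse of the exponential in (\ref{area}). The flow map is injective, and the image lies in $\{0<h\leq h_2,\;0\leq m\leq h^2\}$, whose area is $h_2^3/3$.
\end{proof}

For $\delta=\delta_0$ we have $\Gamma=0$, and for a smooth scale-free coupling $\Gamma=df/ds$ is bounded. In both cases one can take $\gamma=0$. Between recombination and today $\tau_2\simeq7$, while $h$ falls from about $2\times10^4$ to a number of order one. The exponent in (\ref{area}) is then about $-4\times10^4$.

\section{GDE with a Derivative Coupling}\label{s5}

Theorem \ref{t4} tells us to look for a coupling with a term proportional to $h\theta$. By (\ref{theta}), such a term is supplied by $\dot\rho_T$, without any new dimensional constant. We take
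\be Q=-\xi\dot\rho_T+3b^2H\rho_T,\qquad\xi\neq1,\;b\neq0.\label{Q}\ee
For $\beta=0$, $\rho_T$ is the whole GDE density. Define the constants
$$\mu\equiv\frac1{\xi-1},\qquad h_*\equiv1+b^2,\qquad\kappa\equiv\mu h_*,$$
and the variable $D\equiv\theta+m=h^2-r$. Inserting $\delta=-\xi\theta'+3b^2\theta$ in (\ref{theta}) we obtain
\be \theta'=\mu(D+3h_*\theta-4h\theta),\quad D'=4h\theta-4D.\label{sys}\ee
In terms of the phase space variables the coupling is
\be \delta=(1+\mu)(4h\theta-D)-3(1+\kappa)\theta,\label{delta}\ee
so that $\Gamma=4(1+\mu)h-3(1+\kappa)$. The threshold $\gamma=1$ of Theorem \ref{t4} is exceeded exactly when $\xi>1$.

There is one critical point in $\Psi$, the accelerated scaling solution
$$P_{sc}:\;\theta=h=h_*,\;r=0,\quad\Omega_m=\Big(1-\frac\beta3\Big)\frac{b^2}{1+b^2}.$$
The eigenvalues of its linearization matrix are $-4$ and the roots of $\Lambda^2+(2+\kappa)\Lambda+6\kappa=0$. Hence $P_{sc}$ is a saddle for $\xi<1$ and is asymptotically stable for $\xi>1$.

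For the global study we use $j\equiv\sqrt D$ and $X\equiv h\theta/D$, in terms of which
\bea &&j'=2j(X-1),\label{j}\\
&&X'=-\mu h(4X-1)+X(2+3\kappa-2X-2Xy),\label{X}\eea
with $h=\sqrt{j^2+r}$. At $X=1/4$ the density $D$ dilutes like dust, and at $X=1$ it is constant.

\subsection{The global attractor}

\begin{theorem}\label{t5}
If $\xi>1$, every solution of (\ref{sys}) with data in $\Psi$ exists for all $\tau\geq0$, keeps $\theta>0$ for $\tau>0$, and converges to $P_{sc}$.
\end{theorem}

\begin{proof}
For $0\leq X\leq1/4$, Eq.(\ref{X}) gives $X'\geq\mu h(1-4X)+X>0$. For $X>1+3\kappa/2$ it gives $X'<0$. Hence $X$ is bounded, and by (\ref{j}) the solution is global with $j>0$. Also, $X$ is positive for $\tau>0$, and it exceeds $1/4$ for good after a finite time. From then on $(r/D)'=-4X\,r/D\leq-r/D$, so $y\leq r/D$ is integrable.

On the region $X>1/4$, $j>0$ consider
\be V=\int_1^X\frac{2(v-1)}{4v-1}\,dv+\mu(j-h_*\ln j).\ee
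This is a Lyapunov function of the type used for predator-prey systems \cite{hsu}. It is bounded below and its sublevel sets are compact. Using the identity
$$X(2+3\kappa-2X)-\kappa(4X-1)=(1-X)(\kappa+2X),$$
we find
\bea V'&=&-\frac{2\kappa(1-X)^2}{4X-1}+2\mu(1-X)(h-j)\nonumber\\
&&+\,\frac{4X(1-X)}{4X-1}\,[Xy-(1-X)].\eea
The second term is at most $\frac32\mu\sqrt r$. The third is non-positive for $X\leq1/2$ and for $X\geq1$, and it is at most $y$ in between. Therefore
$$V'\leq-\frac{2\kappa(1-X)^2}{4X-1}+\frac32\mu\sqrt r+y,$$
where the last two terms are integrable.

It follows that $(X,j)$ stays in a compact set and that $\int(1-X)^2d\tau<\infty$. Along the orbit $X'$ and $X''$ are bounded. Applying T4 twice gives $X\to1$ and then $X'\to0$. Equation (\ref{X}) now yields $h\to\kappa/\mu=h_*$, and so $\theta=XD/h\to h_*$.
\end{proof}

\subsection{Positivity of the CDM density}

Theorem \ref{t5} does not prevent $m$ from being negative for a while. We now exclude this for a large set of data, under the condition
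\be 0<\kappa<\frac16\quad\text{or}\quad\kappa>10+4\sqrt6.\label{range}\ee
In this range there is a $c>3/2$ with $c(2+\kappa-c)>6\kappa$. One takes $c$ close to $3/2$ in the first case and $c=1+\kappa/2$ in the second. The function
$$p(j)\equiv c\,[2+\mu(4j-3h_*)-c]-6\mu j$$
is increasing, and $p(h_*)>0$. We can therefore choose $j_1$ with
$$1+\frac{3b^2}{4\xi}<j_1<h_*,\qquad p(j_1)>0.$$
We then set
$$j_2\equiv\frac{c\,j_1}{c-3/2},\qquad K\equiv j_2^2\left[\frac{3\mu j_2+4}{6\mu(h_*-j_1)}\right]^3,$$
and $W\equiv j'+c(j-j_1)$, with $j'$ given by (\ref{j}).

\begin{theorem}\label{t6}
Assume (\ref{range}). The relatively open subset of $\Psi$,
$${\cal R}=\{X>\tfrac14,\;W>0,\;j>j_1,\;m>0,\;D^4>Kr^3\},$$
is forward invariant. It contains all data with
\be D\geq j_2^2,\quad D^4>Kr^3,\quad\frac1{4h}<\frac{\theta}{\theta+m}<1.\label{data}\ee
\end{theorem}

\begin{proof}
Suppose that an orbit leaves $\cal R$, and consider the first time at which one of the five inequalities fails. Up to that time $D'\geq-3D$, so $e^{12\tau}(D^4-Kr^3)$ is non-decreasing. Also $(j-j_1)'\geq-c(j-j_1)$. Hence $D^4>Kr^3$ and $j>j_1$ still hold. We have seen that $X'>0$ at $X=1/4$, so $X>1/4$ holds too.

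At $m=0$ we have $D=\theta$, and (\ref{delta}) gives
$$m'=\mu\theta\,[4\xi(h-1)-3b^2]>0,$$
because $h\geq j>j_1$. Thus $m$ cannot reach zero from above.

The remaining possibility is $W=0$. From (\ref{j}) and (\ref{X}),
\bea &&j''=-[2+\mu(4j-3h_*)]j'-6\mu j(j-h_*)-E,\nonumber\\
&&E\equiv2j\,[\mu(h-j)(4X-1)+2X^2y].\nonumber\eea
At $W=0$ this gives
\be W'=p(j)(j-j_1)+6\mu j(h_*-j_1)-E.\label{W}\ee
There $2j(1-X)=c(j-j_1)$, which implies $X<1$ and, since $X>1/4$, also $j<j_2$. Consequently
$$\frac rD<\Big(\frac DK\Big)^{1/3}<\frac{6\mu(h_*-j_1)}{3\mu j_2+4}.$$
Since $h-j\leq jr/2D$ and $y\leq r/D$, we get
$$E\leq j(3\mu j_2+4)\frac rD<6\mu j(h_*-j_1).$$
By (\ref{W}), $W'>0$, so $W$ cannot reach zero from above either. This proves the invariance.

Finally, data obeying (\ref{data}) have $X>1/4$, $m>0$, $j>j_1$ and $W>c(j-j_1)-3j/2\geq0$.
\end{proof}

The conditions (\ref{data}) involve no tuning. At early times $h$ is large, and they allow every ratio $\theta/(\theta+m)$ in $(0,1)$ outside an interval of length $1/4h$. For dust, $D^4/r^3$ is the density at matter-radiation equality, which in our universe is of order $10^{10}$ in these units.

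As an example take $b^2=1/3$ and $\xi=25/24$, so that $\mu=24$ and $\kappa=32$. One may choose $c=12$ and $j_1=1.3$. Then $p(j_1)=38.4$, $j_2<1.5$ and $K<3\times10^4$. For $\beta=0$ the attractor has $\Omega_m=1/4$.

\subsection{Radiation and matter eras}

It remains to show that the coupling does not spoil the early history. For a constant $M>0$ let
$$h_s(\tau)\equiv\sqrt{Me^{-3\tau}+r_0e^{-4\tau}}.$$
This is the value of $h$ in a standard universe of dust and radiation. Put $A\equiv2+3\kappa$ and $B\equiv(2A+A^2/8)/\mu$.

\begin{theorem}\label{t7}
Assume (\ref{range}).
\begin{enumerate}
\item For every orbit starting in $\cal R$ at $\tau=0$ there is an $M$, with $D_0\leq M\leq\xi e^{3h_*/2}D_0$, such that for $\tau\geq1$
\be 0<4X-1\leq\frac B{h_s},\qquad0\leq\ln\frac{De^{3\tau}}{M}\leq\frac B{h_s}.\label{eras}\ee
\item For all $M,r_0>0$ with $M^4>Kr_0^3$ there is an orbit which lies in $\cal R$ and obeys (\ref{eras}) for all $-\infty<\tau<\infty$.
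\end{enumerate}
\end{theorem}

\begin{proof}
In $\cal R$ we have $X'\leq X(A-2X)$, which gives $1/X\geq(2/A)(1-e^{-A\tau})$. Hence $X\leq A$ at $\tau_1=1/2$, whatever the data. Set $M=D(\tau_1)e^{3\tau_1}$.

Let $Y\equiv4X-1>0$. Since $(\ln De^{3\tau})'=Y$, we have $M\geq D_0$, and $h\geq h_s$ for $\tau\geq\tau_1$. The upper bound on $M$ follows from $D\leq m+\xi\theta\leq\xi D$ and
$$(m+\xi\theta)'=-3m+3b^2\theta\leq3b^2(m+\xi\theta).$$

Equation (\ref{X}) gives $Y'\leq-4\mu h_sY+A^2/2$. As $h_s$ is decreasing,
\be Y(\tau)\leq4A\,e^{-4\mu h_s(\tau)(\tau-\tau_1)}+\frac{A^2}{8\mu h_s(\tau)}.\label{Y}\ee
For $\tau\geq\tau_1+1/2$, the inequality $e^{-v}\leq1/v$ turns this into the first estimate in (\ref{eras}). For $\sigma\leq\tau$ we have $h_s(\sigma)\geq h_s(\tau)e^{3(\tau-\sigma)/2}$. Integrating (\ref{Y}) therefore gives
$$\int_{\tau_1}^\tau Y\,d\sigma\leq\frac{A+A^2/12}{\mu h_s(\tau)},$$
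which implies the second estimate.

For item 2, start orbits at $\tau_1=-N$ with $X=1/2$, $D=Me^{3N}$ and $r=r_0e^{4N}$. For large $N$ these data obey (\ref{data}), and the argument above gives (\ref{eras}) for $\tau\geq-N+1/2$. These bounds do not depend on $N$. By the Arzel\`a-Ascoli theorem a subsequence converges, locally uniformly, to a solution defined for all $\tau$.

The limit obeys (\ref{eras}) with $X\geq1/4$. Equality is impossible, because $X'>0$ at $X=1/4$. As $\tau\to-\infty$ we have $D\to\infty$ and $\theta/D=X/h\to0$, while $D^4/r^3\geq M^4/r_0^3>K$. The orbit thus obeys (\ref{data}) at all sufficiently early times, and Theorem \ref{t6} keeps it in $\cal R$.
\end{proof}

As long as $h_s\gg B$, the estimates (\ref{eras}) give $h\simeq h_s$ and $x=X(1-y)/h\ll1$. In a flat universe the deceleration parameter is
$$q=1-2X(1-y)=\frac{1+y}2+O(B/h_s).$$
By (\ref{omegas}), an orbit in $\cal R$ with $r_0\gg M$ and $M^4/r_0^3\gg B^2$ passes through the following stages:

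\begin{enumerate}
\item Radiation era: $q\simeq1$, $\Omega_r\simeq1-\beta/3$.
\item Matter era: $q\simeq1/2$, $\Omega_m\simeq1-\beta/3$, $\rho_m\propto a^{-3}$. It lasts from equality until $h_s$ falls to a value of order $B$.
\item Accelerated CDM/GDE scaling: $q\to-1$ at $P_{sc}$.
\end{enumerate}

Theorem \ref{t7} also shows that the condition $\gamma<1$ in Theorem \ref{t4} is sharp. Given $\gamma>1$, choose $0<\mu<\min(\gamma-1,1/6h_*)$. Then $\Gamma\leq4\gamma h$ and (\ref{range}) holds. Take $r_0=0$ and all data (\ref{data}) with $h_1\leq h\leq2h_1$. Their area grows like $h_1^3$. At $\tau_2=\frac23\ln h_1$ their values of $h_s$ lie between two positive constants, so by (\ref{eras}) they all have $h\leq h_2$, with $h_2$ independent of $h_1$. No bound which decays exponentially with $h_1$, as (\ref{area}) does, can hold.

\section{Discussion}\label{s6}

Neglecting $\epsilon$ looks harmless near a de Sitter point, where $\epsilon=0$. However, it lowers the order of the Friedmann equation, and for the usual couplings the discarded mode is a growing one. The two models have the same points (\ref{ds}). In cases (a)--(c), the point attracts all data of the simplified model and only a surface of data of the full model.

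Our results also modify several earlier conclusions.

For $\delta=\delta_0$, Ref.\cite{source} finds a curve of critical points and infers that the final CDM/GDE ratio depends on the initial conditions. Two of the variables used there, $\Omega_{gde}$ and $z=3H^2/(3H^2+\delta_0)$, are functions of $H$ alone. In the original units they obey
$$\frac{1-z}{z(3\Omega_{gde}-\beta)^2}=\frac{\delta_0}{3\alpha^2}.$$
Different points of the curve therefore belong to different values of the parameters. For given parameters the final ratio is unique, by Theorem \ref{t1}.

The open set of eternally accelerating data inferred in \cite{feng} is excluded by Theorem \ref{t2}. The singularity called a big rip in \cite{sequel} occurs, by Theorem \ref{t3}, at a finite scale factor. It is of type III in the classification of \cite{nojiri}.

Section \ref{bessel} shows that the absence of a matter-dominated critical point in the variables of \cite{sequel} does not mean the absence of a matter era. The instability noticed in that work is real, however, and Theorems \ref{t2} and \ref{t4} extend it to large classes of interactions. Section \ref{s5} shows that it is not an unavoidable consequence of (\ref{rhoT}).

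The positive result has limitations. The coupling (\ref{Q}) is phenomenological, like the others considered here, and it is not of one sign throughout $\Psi$. Positivity of $\rho_m$ has been proved only in the range (\ref{range}), which we do not claim to be optimal. Continuation back to $a=0$ inside $\Psi$ has been proved for the two-parameter family of Theorem \ref{t7}, and not for every orbit of $\cal R$. Finally, we have treated only the homogeneous background. We have not fitted observational data, nor addressed the sound speed problem raised in \cite{ebrahimi}.

\section{Conclusions}\label{s7}

We have studied the interacting ghost dark energy model with a dynamical trapping horizon, including radiation, curvature and the quadratic term. With a sublinear coupling, eternal acceleration occurs at most on a set of data of measure zero. With any coupling below the sharp threshold $\Gamma=4h$, reaching the present epoch already requires exponential fine tuning.

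The coupling $Q=-\xi\dot\rho_T+3b^2H\rho_T$ with $\xi>1$ lies above this threshold and has a global accelerated scaling attractor. In the range (\ref{range}), it takes an open set of early-time data through radiation and matter eras to that attractor, with positive densities. At the level of the background, the sequence of eras obtained in \cite{source} by neglecting the motion of the horizon can therefore be realized without that approximation.

\end{document}
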